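\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Clamp}{\textsc{Clamp}}
\newcommand{\Improve}{\textsc{Improve}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sandpile Prediction on General Graphs:\\ Near-Linear Algorithms and a Barrier from Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
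The \emph{sandpile prediction} problem asks for the terminal configuration of the Abelian sandpile on a graph with $n$ vertices and $m$ edges. Near-linear algorithms are known for trees, cliques and a few similar families. On general graphs the known bounds come from simulation, and they are quadratic even on bounded-degree expanders.

We give a deterministic algorithm that runs in $O(m\lambda_2^{-1}\log^4 n)$ time on every connected graph, where $\lambda_i$ is the $i$-th smallest eigenvalue of the normalized Laplacian. This is near-linear on expanders and hypercubes. For every $k$ we also give a Las Vegas algorithm with expected time $m\lambda_{k+1}^{-1}\poly(k,\log n)$, which is near-linear on all graphs of minimum degree $\Omega(n)$. Both algorithms search for the firing numbers in a space of low dimension, and use short simulations to decide where to move.

We then identify an obstacle to doing better. A near-linear algorithm for all graphs would solve energy games with $n$ vertices, $m$ arcs and weights up to $W$ in $\Ot(m\sqrt{nW})$ time, against $O(mnW)$ for value iteration. It would also solve sparse B\"uchi games in truly subquadratic time. Any decrease in the exponent of $\lambda_2^{-1}$ in our bound would beat value iteration on a class of min-max systems.
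\end{abstract}

\tableofcontents

\section{Introduction}

Bak, Tang and Wiesenfeld introduced the sandpile as a model of self-organized criticality~\cite{BTW87}. Dhar~\cite{Dha90} and Bj\"orner, Lov\'asz and Shor~\cite{BLS91} studied it on arbitrary graphs, where it is also called the chip-firing game. Each vertex holds some chips. A vertex with at least as many chips as neighbors may \emph{fire}, sending one chip along each of its edges. Some vertices may be declared \emph{sinks}, which absorb chips and never fire. Whether the game stops, and where it stops, does not depend on the order of the firings.

\begin{problem}[Sandpile Prediction]
Given a connected graph, an initial configuration and a possibly empty set of sinks, decide whether the game stops. If it does, output the terminal configuration.
\end{problem}

A game that stops may take $\Theta(n^4)$ firings even without sinks~\cite{Tar88}, so one would like to predict its outcome without playing it. This has been done for paths~\cite{MN99}, for trees~\cite{RS17,CCM23}, and for cliques and pseudotrees~\cite{CCM23}. Chang, Chen, Munro, Peng, Shi and Zheng~\cite{CCM23} regard these cases as steps toward arbitrary graphs, for which they note that nothing faster than simulation is known.

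The benchmark for arbitrary graphs is a hitting time. Suppose there is one sink $s$, and let $H$ be the largest expected time for a random walk to reach it. Once the number of chips has been reduced to $O(m)$, simulation moves $O(mH)$ chips~\cite{HLM08}. Since $H\ge 2m/\deg(s)-1$, this bound is $\Omega(mn)$ on every regular graph, however well connected it is.

\subsection{Results}

We give algorithms for general graphs, and a reduction that indicates their limits. Throughout, $N$ is the number of chips and $0=\lambda_1<\lambda_2\le\dots\le\lambda_n\le2$ are the eigenvalues of the normalized Laplacian.

\subsubsection{Algorithms on General Graphs}

Our first result replaces the hitting time by the relaxation time.

\begin{theorem}[Sandpile Prediction with a Spectral Gap]\label{thm:gap}
There is a deterministic algorithm that solves sandpile prediction without sinks in $O(m\lambda_2^{-1}\log^4 n)$ time. With sinks, it takes $O(m\lambda_2^{-1}\log^2 n\,\log(N+2))$ time.
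\end{theorem}

We always have $\lambda_2^{-1}\le H$, so up to logarithms this is never worse than simulation. On bounded-degree expanders it is better by a factor of $n$. A single sparse cut makes $\lambda_2$ small, however. Our second result tolerates a number of such cuts.

\begin{theorem}[Sandpile Prediction with Few Small Eigenvalues]\label{thm:rank}
There is a Las Vegas algorithm that, given $1\le k<n$, solves sandpile prediction without sinks in expected time $m\lambda_{k+1}^{-1}\poly(k,\log n)$. With sinks, the bound is multiplied by $\log(N+2)$.
\end{theorem}

\begin{corollary}[Dense Graphs]\label{cor:dense}
On graphs of minimum degree $\delta$, the expected time is $m\cdot\poly(n/\delta,\log n)$, again multiplied by $\log(N+2)$ if there are sinks.
\end{corollary}

For example, on two cliques joined by an edge we have $mH=\Theta(n^4)$, while Corollary~\ref{cor:dense} gives $\Ot(n^2)$. Table~\ref{tab} compares these results with the bounds of~\cite{CCM23}.

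\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}\hline
\textbf{Graph class} & \textbf{Iterations in \cite{CCM23}} & \textbf{Total time here}\\\hline
general graphs & $O(Rm^2\log(nN))$ & $\Ot(m/\lambda_2)$\\\hline
regular expanders of constant degree & $O(n^2\log n\log(nN))$ & $\Ot(n)$\\\hline
hypercubes & $O(n^2\log(nN))$ & $\Ot(n)$\\\hline
regular graphs of degree $\Omega(n)$ & $O(n^3\log(nN))$ & $\Ot(n^2)$\\\hline
\end{tabular}
\caption{Bounds with one sink. An iteration fires one vertex one or more times, $R$ is the largest effective resistance to the sink, and $\Ot$ hides factors polylogarithmic in $n$ and $N$.}
\label{tab}
\end{table}

The same method improves the vertex removal scheme of~\cite{CCM23}, whose overhead is $O(\log^{|P|}n)$ for a removed set $P$.

\begin{theorem}[Reduction by Vertex Removal]\label{thm:removal}
Let $P$ be a non-empty set of vertices of $G$. Suppose that the firing numbers of any instance on $G$ with sink set $P$ and $\poly(n)$ chips can be computed in time $T_P$. Then sandpile prediction on $G$ without sinks takes $(m+T_P)\poly(|P|,\log n)$ time.
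\end{theorem}

Theorem~\ref{thm:gap} is elementary. Theorems~\ref{thm:rank} and~\ref{thm:removal} use the recent polynomial algorithm for $\ell_\infty$ contractions~\cite{Ope26,Fea26}, and inherit its large exponents.

\subsubsection{A Barrier from Games}

One might hope to pass from expanders to all graphs, as has been done for linear systems and flows. We show that this would have strong consequences elsewhere.

\begin{definition}[Min-Max System]
A min-max system has variables $x_1,\dots,x_K$, a constant $x_0=0$ and an integer cap $C\ge1$. For each $i\ge1$ it has a circuit $F_i$ of binary $\min$ and $\max$ gates, whose inputs are \emph{terms} $x_j+c$ with $0\le j\le K$ and $c\in\mathbb Z$. A \emph{solution} is a vector $x\in\{0,\dots,C\}^K$ with $x_i\ge\min(C,F_i(x))$ for all $i$. The \emph{size} of the system is its total number of gates and terms.
\end{definition}

These are min-max functions~\cite{Gun94} given by circuits. Solutions are closed under pointwise minimum, and the task is to find the least one. Value iteration does this in $O(gC)$ time for a system of size $g$.

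\begin{theorem}[Reduction from Min-Max Systems]\label{thm:reduction}
Given a min-max system of size $g$ with $t$ terms and cap $C$, one can build in $O(g+t\sqrt C)$ time a sandpile instance without sinks on a connected simple graph. The graph has $O(g+t\sqrt C)$ edges and $\lambda_2=\Omega(1/C)$. The game stops, and the least solution can be read from its terminal configuration in $O(g+t\sqrt C)$ time.
\end{theorem}

\begin{corollary}\label{cor:games}
Suppose that sandpile prediction on connected simple graphs $(V,E)$ takes $O(|E|^\alpha\lambda_2^{-\beta})$ time, where $\alpha\ge1$ and $\beta\ge0$. Then:
\begin{enumerate}
\item min-max systems can be solved in $O((g+t\sqrt C)^\alpha C^\beta)$ time;
\item energy games with $n$ vertices, $m$ arcs and weights in $[-W,W]$ can be solved in time $O((m\sqrt{nW})^\alpha(nW)^\beta)$, and B\"uchi games in the same time with $W=1$.
\end{enumerate}
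\end{corollary}

The standard bound for energy games is $O(mnW)$~\cite{BCD11}. For B\"uchi games with $O(n)$ arcs, the best bound we know is $O(n^2)$~\cite{CH14}. An $O(|E|^{4/3-\varepsilon})$ algorithm for sandpiles would therefore give a truly subquadratic algorithm for sparse B\"uchi games. By part~1, an $\Ot(|E|\lambda_2^{-1+\varepsilon})$ algorithm would beat value iteration on all systems with $g\ge t\sqrt C$. In this conditional sense, the exponent of $\lambda_2$ in Theorem~\ref{thm:gap} is optimal.

\paragraph{What remains open.} We do not improve the worst case over all graphs, and we gain nothing on the square grid, which has many small eigenvalues. Corollary~\ref{cor:games} is a reduction, not an unconditional lower bound. A superlinear lower bound from SETH would itself face the obstacle described in~\cite{CGI16}, because firing numbers can be verified in linear time (Corollary~\ref{cor:improve}).

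\subsection{Related Work}

\paragraph{Bounding the Number of Firings.} Tardos~\cite{Tar88} proved the first polynomial bound. Bj\"orner, Lov\'asz and Shor~\cite{BLS91} bounded the length of a game using the spectral gap, with further factors for the numbers of vertices and chips. Holroyd et al.~\cite{HLM08} used hitting times. Chang et al.~\cite{CCM23} showed that a greedy firing order makes the dependence on $N$ logarithmic.

\paragraph{Non-Simulation Approaches.} The idea of starting from approximate firing numbers and correcting them is due to Friedrich and Levine~\cite{FL13}. It rests on the least action principle~\cite{FLP10}. Baker and Shokrieh~\cite{BS13} obtain a starting point from a linear system, with a correction cost governed by potential theory. Binary search on firing numbers appears in~\cite{CCM23}, and in~\cite{GHH21,Has25} for the related problem ARRIVAL. The step added here is to search over the slow modes of the random walk, so that only the fast modes are left to simulate. Searching a low eigenspace is familiar from approximation algorithms~\cite{ABS15}.

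\paragraph{Fixed Points and Hardness.} Chen, Li and Yannakakis~\cite{CLY24} showed that $\ell_\infty$ contractions can be solved with polynomially many queries. A quasipolynomial algorithm~\cite{SF26} and a polynomial one~\cite{Ope26,Fea26} followed in 2026. The latter also solves energy games, but it does not compete with value iteration on small weights. Boolean circuits were embedded in sandpiles in~\cite{GM96,MN99}, and our gates are of the same kind. Our reduction also has to compare large integers and evaluate each circuit many times.

\section{Preliminaries}

The graph $G=(V,E)$ is connected and has $n\ge2$ vertices. It is simple, except in Section~\ref{sec:games}. We use the word RAM with $O(\log n)$-bit words. We write $d_v$ for the degree of $v$, $D$ for the diagonal matrix of degrees, $M$ for the set of sinks, and $U=V\setminus M$. Vectors are indexed by $U$ and extended by zero on $M$. Let
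\[
Lu(v)=\sum_{w\sim v}\bigl(u(v)-u(w)\bigr).
\]
Firing each vertex $v$ exactly $u(v)$ times turns the configuration $\sigma\in\mathbb N^U$ into $\sigma-Lu$. A vertex $v$ is \emph{stable under $u$} if $\sigma_v-Lu(v)<d_v$. A vector $u\in\mathbb N^U$ is \emph{stabilizing} if every $v\in U$ is stable under it. The following lemma also holds for multigraphs.

\begin{lemma}[Least Action Principle \cite{FLP10,CCM23}]\label{lem:lap}
The game stops if and only if a stabilizing vector exists, and it always stops if $M\ne\varnothing$. When it stops, the vector $z$ of firing numbers is the pointwise smallest stabilizing vector.
\end{lemma}

We often use the following comparison. For any constant $\eta$,
\begin{equation}\label{eq:touch}
\text{if $u\le u'+\eta$ on $V$, with equality at $v$, then } Lu(v)\ge Lu'(v).
\end{equation}
In that case, if $v$ is stable under $u'$, it is stable under $u$.

\subsection{Bounded Instances}

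An instance is \emph{bounded} if $M\neq\varnothing$ and $\sigma_v<2d_v$ for all $v\in U$. A vector $f$ is \emph{$a$-smooth} if $|Lf(v)|\le ad_v$ for all $v\in U$. Put $Z=4mn\le 2n^3$.

\begin{lemma}\label{lem:range}
If a game with at most $4m$ chips stops, then $z\le Z$. In a bounded instance, $z\le Z$ and $z$ is $2$-smooth.
\end{lemma}

\begin{proof}
Some vertex has $z=0$. This is clear if there is a sink, and otherwise it holds because $z-\one$ cannot be stabilizing. Let $vw$ be an edge with $z(v)>z(w)$, and let $X=\{z\ge z(v)\}$. The net number of chips that $X$ loses is at most $4m$. It equals the sum of the differences of $z$ along the edges leaving $X$, all of which are positive. Hence $z(v)-z(w)\le4m$, and $z\le Z$ by connectivity. A bounded instance has at most $4m$ chips. In it, $Lz$ is the difference of two configurations with entries in $[0,2d_v)$.
\end{proof}

The next lemma combines repeated doubling with the binary search of~\cite{CCM23}.

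\begin{lemma}\label{lem:reduce}
An instance with sinks reduces to $O(\log(N+2))$ bounded instances with the same graph and sinks. An instance without sinks reduces to $O(\log^2n)$ bounded instances on the same graph, with any chosen vertex $s$ as the only sink. The overhead is $O(m)$ per bounded instance.
\end{lemma}

\begin{proof}
Suppose there are sinks, and write $\sigma=2\sigma'+b$ with $b\in\{0,1\}^U$. Let $\sigma''$ be the terminal configuration of $\sigma'$. A legal firing sequence stays legal when chips are added, so the sequence for $\sigma'$ can be played twice from $\sigma$. This leads to $2\sigma''+b$, which is bounded. Recursing on $\sigma'$ uses one bounded instance per binary digit.

Now suppose there are no sinks. If $N>2m$, the game cannot stop. Otherwise, for $0\le j\le Z$, add $j$ chips to each neighbor of $s$ and make $s$ a sink. Extend the firing numbers of this instance to a vector $u^j$ with $u^j(s)=j$. It is the smallest non-negative integer vector that equals $j$ at $s$ and makes all other vertices stable. Call $j$ \emph{good} if $s$ is also stable under $u^j$ in the original instance. Since chips are conserved, the terminal configuration of the modified instance shows whether $j$ is good.

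If $j$ is good, then the original game stops and $z\le u^j$, so $j\ge z(s)$. Conversely, suppose the game stops and $j\ge z(s)$. Then $u^j\le z+j-z(s)$ with equality at $s$, so $j$ is good by~\eqref{eq:touch}. The two inequalities also give $u^{z(s)}=z$. By Lemma~\ref{lem:range}, a binary search either finds $z(s)$ or shows that the game does not stop. It uses $O(\log n)$ instances with one sink and $\poly(n)$ chips.
\end{proof}

\subsection{The Killed Random Walk}\label{sec:walk}

Assume $M\ne\varnothing$. The operator $Q=I-\frac12D^{-1}L$ on $\mathbb R^U$ describes the lazy random walk killed at $M$. It has non-negative entries and does not increase $\|\cdot\|_\infty$. It is self-adjoint for the inner product $\ip fg=\sum_v d_vf(v)g(v)$, whose norm satisfies $\|f\|_\infty\le\|f\|_2\le n\|f\|_\infty$.

Let $\varphi_1,\varphi_2,\dots$ be orthonormal eigenvectors of $Q$, with eigenvalues $1-\mu_i/2$ where $\mu_1\le\mu_2\le\cdots$. By the Perron--Frobenius theorem we may take $\varphi_1\ge0$. The $\mu_i$ are the eigenvalues of a principal submatrix of the normalized Laplacian. Cauchy interlacing therefore gives $\lambda_i\le\mu_i\le2$, and also $\mu_1\le\lambda_2$ if $|M|=1$.

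Fix $k$ and a number $\lambda\in[n^{-3},\lambda_{k+1}]$, which is possible because $\lambda_2\ge n^{-3}$~\cite[Lemma 1.9]{Chu97}. Put $T=\lceil40\ln n/\lambda\rceil$. Then
\begin{align}
\|Q^Tf\|_2&\le n^{-20}\|f\|_2 &&\text{if $f$ is orthogonal to $\varphi_1,\dots,\varphi_k$,}\label{eq:decay}\\
\|f-Q^Tf\|_\infty&\le aT/2 &&\text{if $f$ is $a$-smooth.}\label{eq:drift}
\end{align}
The second bound follows by telescoping from $\|f-Qf\|_\infty\le a/2$. Since $Q$ commutes with $D^{-1}L$, it also preserves $a$-smoothness. Finally, rounding errors at most add up under repeated application of $Q$. So for a vector $f$ of $O(\log n)$-bit integers, we can compute $Q^Tf$ with entrywise error $n^{-20}$ in $O(mT)$ time.

\section{Sandpile Prediction with a Spectral Gap}

Fix a bounded instance. The algorithm rests on two facts. A short simulation from any guess reduces its largest error, even when that error is huge. Moreover, up to an error of $O(T)$, the vector $z$ is a multiple of one known vector.

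\subsection{Clamped Simulation}

Algorithm~\ref{alg:clamp} plays the game between a floor $a$ and a ceiling $b$. The configuration $\sigma-Ly$ that it maintains may have negative entries.

\begin{algorithm}[ht]
$y\leftarrow a$\;
\While{some $v\in U$ has $y(v)<b(v)$ and is not stable under $y$}{$y(v)\leftarrow y(v)+1$\;}
\Return $y$\;
\caption{$\Clamp(a,b)$, for integer vectors $0\le a\le b\le\infty$}\label{alg:clamp}
\end{algorithm}

\begin{lemma}\label{lem:clamp}
Let $\eta\ge0$ be an integer with $a\le z+\eta$ and $b\ge z-\eta$. Then $y=\Clamp(a,b)$ satisfies $\|y-z\|_\infty\le\eta$.
\end{lemma}

\begin{proof}
The inequality $y\le z+\eta$ holds at the start. A vertex where it is tight is stable under $y$ by~\eqref{eq:touch}, and is not incremented. So the inequality is preserved, and the loop ends.

For the other direction, let $u=\min(z,y+\eta)$ for the final $y$. If $u(v)=z(v)$, then $v$ is stable under $u$ by~\eqref{eq:touch} with $u'=z$. Otherwise $u(v)=y(v)+\eta<z(v)$, so $y(v)<b(v)$. As the loop has ended, $v$ is stable under $y$, and hence under $u$ by~\eqref{eq:touch}. Thus $u$ is stabilizing, and Lemma~\ref{lem:lap} gives $z\le u\le y+\eta$.
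\end{proof}

For an integer vector $x$ and an integer $\tau\ge1$, define
\[
\Improve(x,\tau)=\Clamp\bigl(\max(x-\tau,0),\ \max(x+\tau,0)\bigr).
\]

\begin{corollary}\label{cor:improve}
$\Improve(x,\tau)$ takes $O(m\tau)$ time and returns a vector $y$ with
\[
\|y-z\|_\infty\le\max\bigl(0,\ \|x-z\|_\infty-\tau\bigr).
\]
In particular, $x=z$ if and only if $\Improve(x,1)=x$.
\end{corollary}

\begin{proof}
Each vertex $v$ is incremented at most $2\tau$ times. With a queue of eligible vertices, an increment costs $O(d_v)$. The inequality is Lemma~\ref{lem:clamp}, with $\eta$ equal to its right-hand side.
\end{proof}

\subsection{Searching Along the Slowest Mode}

Take $k=1$ in Section~\ref{sec:walk}. Let $\psi\in[0,1]^U$ approximate $Q^T\one$ with entrywise error $n^{-20}$.

\begin{lemma}\label{lem:line}
There is an integer $c^*\in[0,Z]$ with $\|z-c^*\psi\|_\infty\le T+3$.
\end{lemma}

\begin{proof}
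Let $c_0=\ip z{\varphi_1}/\ip\one{\varphi_1}$. This is an average of entries of $z$, so it lies in $[0,Z]$. The vector $z-c_0\one$ is orthogonal to $\varphi_1$, so~\eqref{eq:decay} gives $\|Q^Tz-c_0Q^T\one\|_\infty\le n^{-19}Z\le1$. By~\eqref{eq:drift} we have $\|z-Q^Tz\|_\infty\le T$. Replacing $Q^T\one$ by $\psi$, and $c_0$ by $c^*=\lfloor c_0\rfloor$, adds at most $1$ each.
\end{proof}

\begin{algorithm}[ht]
compute $\psi$ and a vertex $v^*$ that maximizes it\;
$lo\leftarrow0$, $hi\leftarrow Z$\;
\While{$lo\le hi$}{
 $c\leftarrow\lfloor(lo+hi)/2\rfloor$\;
 $y\leftarrow\Improve(\lfloor c\psi\rfloor,\,2T+8)$\;
 \lIf{$\Improve(y,1)=y$}{\Return $y$}
 \leIf{$y(v^*)>c\psi(v^*)$}{$lo\leftarrow c+1$}{$hi\leftarrow c-1$}
}
\Return failure\;
\caption{$\textsc{SolveGap}(\lambda)$}\label{alg:gap}
\end{algorithm}

\begin{lemma}\label{lem:search}
Algorithm~\ref{alg:gap} takes $O(mT\log n)$ time and never returns a vector other than $z$. If $\lambda\le\lambda_2$, it does not fail.
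\end{lemma}

\begin{proof}
There are $O(\log n)$ iterations, so the first two claims follow from Corollary~\ref{cor:improve}. For the third, we show that $c^*$ stays in $[lo,hi]$. Let $\rho=|c-c^*|\psi(v^*)$. Lemma~\ref{lem:line} gives $\|\lfloor c\psi\rfloor-z\|_\infty\le\rho+T+4$, and so
\[
\|y-z\|_\infty\le\max(0,\rho-T-4).
\]
If $y\ne z$, the maximum is attained by its second argument. Lemma~\ref{lem:line} then gives
\[
|y(v^*)-c^*\psi(v^*)|\le\rho-1.
\]
Hence $c\neq c^*$, and $y(v^*)-c\psi(v^*)$ has the sign of $c^*-c$. The search keeps the correct half.
\end{proof}

\subsection{Overall Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Run Algorithm~\ref{alg:gap} with $\lambda=1,\frac12,\frac14,\dots$, never going below $n^{-3}$, until it returns a vector. The costs grow geometrically. By Lemma~\ref{lem:search}, a bounded instance takes $O(m\lambda_2^{-1}\log^2n)$ time. Now apply Lemma~\ref{lem:reduce}.
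\end{proof}

\section{Sandpile Prediction with Few Small Eigenvalues}

With $k$ small eigenvalues, $z$ is close to a space of dimension $k$. Binary search is no longer available, and Corollary~\ref{cor:improve} only speaks about the largest error among all $n$ vertices. We will find $\poly(k)$ vertices whose values determine all others through convex combinations. The largest error is then nearly attained on these vertices, and we can search over them alone. We again fix a bounded instance.

\subsection{Searching on a Set of Vertices}

We use the following result of OpenAI~\cite{Ope26}, in the form given by Fearnley~\cite[Sections 2 and 3]{Fea26}.

\begin{theorem}[Hidden Vector Problem]\label{thm:hidden}
Let $w\in\{1,\dots,B\}^p$ be an unknown vector with even entries. Suppose that an oracle maps each $q\in\{1,\dots,B\}^p$ to a vector in $\{+,-\}^p$. Suppose that whenever $|q_i-w_i|=\|q-w\|_\infty$, the $i$-th sign is $+$ if and only if $q_i\le w_i$. Then $w$ can be found deterministically with $\poly(p,\log B)$ queries and time.
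\end{theorem}

\begin{definition}[Extension]
Let $P\subseteq U$ and let $\tau\ge1$ be an integer. An \emph{extension from $P$ with error $\tau$} is a deterministic procedure that takes a half-integer vector $\xi\in[-\frac12,Z]^P$ and returns an integer vector $x$ on $U$ with
\[
\|x-z\|_\infty\le\max_{p\in P}|\xi_p-z(p)|+\tau .
\]
A maximum over an empty set is read as $0$.
\end{definition}

\begin{lemma}\label{lem:ext}
Given an extension from $P$ with error $\tau$ and running time $T_{\rm ext}$, we can compute $z$ in $(T_{\rm ext}+m\tau)\poly(|P|,\log n)$ time.
\end{lemma}

\begin{proof}
We apply Theorem~\ref{thm:hidden} to $w=2z|_P+2$, with $B=2Z+2$. On a query $q$, extend $\xi=(q-2)/2$ to a vector $x$ and compute $y=\Improve(x,\tau+1)$. Answer $+$ at $p$ if and only if $\xi_p\le y(p)$.

Let $\rho=\max_p|\xi_p-z(p)|$. Corollary~\ref{cor:improve} gives $\|y-z\|_\infty\le\max(0,\rho-1)$. If $\rho=0$, then $y=z$ and all answers are correct. If $\rho>0$ and $p$ attains it, then $|y(p)-z(p)|<|\xi_p-z(p)|$. So $y(p)$ and $z(p)$ lie strictly on the same side of $\xi_p$, and the answer at $p$ is correct. Once $z|_P$ is known, the same computation with $\xi=z|_P$ returns $z$.
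\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:removal}]
Apply Lemma~\ref{lem:reduce} with $s\in P$, and let $P'=P\setminus\{s\}$. Given $\xi$ on $P'$, fire each $p\in P'$ exactly $\lceil\xi_p\rceil$ times. Then compute the remaining firing numbers with $P$ as the set of sinks. The resulting vector equals $\Clamp(a,b)$, where $a=b=\lceil\xi\rceil$ on $P'$, and $a=0$ and $b=\infty$ elsewhere. By Lemma~\ref{lem:clamp}, this is an extension from $P'$ with error $1$. Now apply Lemma~\ref{lem:ext}.
\end{proof}

\subsection{A Smooth Basis for the Slow Modes}

Let $k$, $\lambda$ and $T$ be as in Section~\ref{sec:walk}. We may assume $k\le|U|$, since~\eqref{eq:decay} is trivial for $k=|U|$. The next lemma combines a randomized range finder~\cite{HMT11} with a barycentric spanner~\cite{AK08}.

\begin{lemma}\label{lem:basis}
In $mT\poly(k,\log n)$ time we can compute a basis $f_1,\dots,f_r$ of a space $\cF\subseteq\mathbb R^U$, with $r\le k$, such that the following hold with probability at least $0.9$.
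\begin{enumerate}
\item For every $f$, the vector $Q^Tf$ is within $n^{-10}\|f\|_2$ of $\cF$ in the norm $\|\cdot\|_2$.
\item Each $f_j$ is $2$-smooth.
\item There is $y\in[-3,3]^r$ with $\|z-\sum_jy_jf_j\|_\infty\le T+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\omega_1,\dots,\omega_k$ independently and uniformly from $\{1,\dots,10n\}^U$. Compute $Q^T\omega_j$ with entrywise error $n^{-20}$, and let $\cF$ be the span of the computed vectors. All later arithmetic is exact, on numbers of $\poly(k,\log n)$ bits.

Consider the $k\times k$ matrix $A_{ij}=\ip{\varphi_i}{\omega_j}$. Fix all columns except the $j$-th, and choose a unit vector $\theta$ orthogonal to them. The vector $g=\sum_i\theta_i\varphi_i$ has norm $1$, so $|d_vg(v)|\ge1/n$ for some $v$. Given the other entries of $\omega_j$, at most one value of $\omega_j(v)$ makes $|\ip g{\omega_j}|<1/(2n)$. So with probability at least $1-k/(10n)\ge0.9$, every column of $A$ is at Euclidean distance at least $1/(2n)$ from the span of the others. Assume that this happens.

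Given $f$, solve $A\alpha=(\ip{\varphi_i}f)_{i\le k}$. The distance bound gives $|\alpha_j|\le2n\|f\|_2$. The vector $f-\sum_j\alpha_j\omega_j$ is orthogonal to $\varphi_1,\dots,\varphi_k$ and has norm at most $21n^4\|f\|_2$. By~\eqref{eq:decay} and the bound on rounding errors, $Q^Tf$ is within $(21n^{-16}+2n^{-17})\|f\|_2$ of $\cF$. This proves part~1.

Let $r=\dim\cF$. Since $L$ is invertible on $\mathbb R^U$, the functionals $f\mapsto Lf(v)/d_v$ for $v\in U$ span the dual of $\cF$. Choose a basis among them. While some functional has a coefficient of absolute value above $2$ in this basis, swap it in for the corresponding basis element. By Cramer's rule, each swap at least doubles the absolute value of the determinant. Hence there are $O(k\log n)$ swaps. Let $f_1,\dots,f_r$ be dual to the final basis. Then each $f_j$ is $2$-smooth, which is part~2. Moreover, every $a$-smooth vector in $\cF$ has coefficients in $[-a,a]$.

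Finally, $\|z\|_2\le2n^4$. By part~1, some $z'\in\cF$ satisfies $\|z'-Q^Tz\|_\infty\le2n^{-6}\le\frac12$. The vector $Q^Tz$ is $2$-smooth, so $z'$ is $3$-smooth. By~\eqref{eq:drift} we have $\|z-z'\|_\infty\le T+1$. This proves part~3.
\end{proof}

If $r=0$, then $\Improve(0,T+1)$ returns $z$, so we assume $r\ge1$.

\subsection{Sampling Representative Vertices}

Write $f_y=\sum_jy_jf_j$, and put $J=\lceil\log_2(2n)\rceil$ and $\Gamma=2rJT$. Let $e_1,\dots,e_r$ be an orthonormal basis of $\cF$, and define a probability distribution on $U$ by
\[
\nu(v)=\frac{d_v}r\sum_je_j(v)^2 .
\]
This is $1/r$ times the diagonal of the orthogonal projection $\Pi$ onto $\cF$. So it is rational and can be computed in $n\poly(k,\log n)$ time. The key fact is that a smooth vector stays near its maximum on a set of large measure.

\begin{lemma}\label{lem:heavy}
Assume the conclusions of Lemma~\ref{lem:basis}. Let $y\in[-1,1]^r$, and suppose that $f^*=\max_{v\in V}f_y(v)$ exceeds $\Gamma$. Then $X=\{v:f_y(v)\ge f^*-\Gamma\}$ satisfies $\nu(X)\ge1/(9r)$.
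\end{lemma}

\begin{proof}
The set $X$ contains no sink, since $f_y$ vanishes on $M$. Start the lazy walk at a vertex $v$ with $f_y(v)=f^*$. Stop it when it leaves $X$ or after $JT$ steps. As $f_y$ is $2r$-smooth, each step changes its expected value by at most $r$. So at the stopping time, the non-negative quantity $f^*-f_y$ has expectation at most $rJT=\Gamma/2$. By Markov's inequality, the walk stays in $X$ with probability at least $\frac12$.

Let $Q_X$ be the restriction of $Q$ to $X$, and let $\rho$ be its spectral radius. We have shown that
\[
\tfrac12\le(Q_X^{JT}\one)(v)\le n\rho^{JT}.
\]
Hence $\rho^T\ge(2n)^{-1/J}\ge\frac12$. Let $\zeta\ge0$ be a unit eigenvector of $Q_X$ for $\rho$, extended by zero. Since all entries are non-negative, $\ip\zeta{Q^T\zeta}\ge\ip\zeta{Q_X^T\zeta}\ge\frac12$.

On the other hand, $Q^T\zeta$ has norm at most $1$ and lies within $n^{-10}$ of $\cF$. So $\ip\zeta{Q^T\zeta}\le\|\Pi\zeta\|_2+n^{-10}$, which gives $\|\Pi\zeta\|_2\ge\frac13$. As $\zeta$ is supported on $X$, the Cauchy--Schwarz inequality yields
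\[
\frac19\le\sum_j\ip\zeta{e_j}^2\le\sum_j\sum_{v\in X}d_ve_j(v)^2=r\,\nu(X).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:interp}
In expected time $mT\poly(k,\log n)$ we can construct a set $P$ of size $\poly(k)$ and a procedure that runs in $n\poly(k,\log n)$ time. With probability at least $0.8$, the procedure is an extension from $P$ with error $O(kT\log n)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:basis}. The sets $\{v:f_y(v)\ge\theta\}$ are cut out by halfspaces in $\mathbb R^r$, so they have VC dimension at most $r+1$. Let $P$ consist of $O(r^2\log(9r))$ independent samples from $\nu$. By the $\varepsilon$-net theorem~\cite{HW87}, with probability at least $0.9$ the set $P$ meets every such set of measure at least $1/(9r)$. Fix a sink $s$ and let $P^+=P\cup\{s\}$. Then
\begin{equation}\label{eq:net}
\max_{p\in P^+}f_y(p)\ge\max_{v\in V}f_y(v)-\Gamma\qquad\text{for all }y\in[-1,1]^r.
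\end{equation}
Indeed, if $\max_V f_y\le\Gamma$ we can take $p=s$, and otherwise we use Lemma~\ref{lem:heavy}.

For each $v\in U$, find a probability vector $a(v)$ on $P^+$ that minimizes
\[
\sum_{j=1}^r\Bigl|f_j(v)-\sum_pa_p(v)f_j(p)\Bigr|
=\max_{y\in[-1,1]^r}\Bigl(f_y(v)-\sum_pa_p(v)f_y(p)\Bigr).
\]
This is a linear program of size $\poly(k,\log n)$. By the minimax theorem, its value is $\max_y\bigl(f_y(v)-\max_pf_y(p)\bigr)$, which is at most $\Gamma$ by~\eqref{eq:net}. Part~3 of Lemma~\ref{lem:basis} now gives
\[
\Bigl|z(v)-\sum_pa_p(v)z(p)\Bigr|\le3\Gamma+2(T+1).
\]
Given $\xi$, put $\xi_s=0$ and return $x(v)=\lfloor\sum_pa_p(v)\xi_p\rfloor$. Since $a(v)$ is a probability vector, this is an extension with error $3\Gamma+2T+3$.
\end{proof}

\subsection{Overall Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
An \emph{attempt} with parameter $\lambda$ runs Lemma~\ref{lem:interp} and then Lemma~\ref{lem:ext}. We abort it if the algorithm of Theorem~\ref{thm:hidden} exceeds its time bound, and we check its output by Corollary~\ref{cor:improve}. An attempt costs $m\lambda^{-1}\poly(k,\log n)$. If $\lambda\le\lambda_{k+1}$, it succeeds with probability at least $0.8$.

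Start with $\lambda=1$ and halve it after each failure, never going below $n^{-3}$. Once $\lambda\le\lambda_{k+1}$, each further attempt at most doubles in cost and is needed with conditional probability at most $0.2$. So a bounded instance takes expected time $m\lambda_{k+1}^{-1}\poly(k,\log n)$. Now apply Lemma~\ref{lem:reduce}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
The trace of the square of the random walk matrix is
\[
\sum_i(1-\lambda_i)^2=\sum_v\sum_{w\sim v}\frac1{d_vd_w}\le\frac n\delta .
\]
So at most $4n/\delta$ eigenvalues are at most $\frac12$. Also $\lambda_n\ge1$, since the eigenvalues sum to $n$. Apply Theorem~\ref{thm:rank} with $k=\min(n-1,\lfloor4n/\delta\rfloor)$.
\end{proof}

\section{Reduction from Games}\label{sec:games}

We represent each variable by the firing number of a vertex, called its \emph{hub}. The difficulty is that firing numbers may differ by as much as $C$, while an edge across such a difference carries $C$ chips in both its endpoints' balances. We therefore connect hubs by paths of length about $\sqrt C$, which carry only about $\sqrt C$ chips. A bundle of parallel edges at each end absorbs this flow. The hubs do not feel it, except at one chosen threshold.

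\subsection{The Construction}

We first normalize the system, changing $g$ and $t$ by constant factors. Replace each $F_i$ by its minimum with the term $x_0+C$, and call the new gate the \emph{output}. Terms count as gates from now on. Insert $\max$ gates with a single input so that every gate has at most two outgoing arcs.

A gate of $F_i$ is \emph{true at $x$} if its value exceeds $x_i$. Thus $\min$ and $\max$ act as \textsc{and} and \textsc{or}, and $x\in\{0,\dots,C\}^K$ is a solution if and only if no output is true. We may truncate all constants to $[-C-1,C+1]$, since this changes no truth value.

Let $\ell=\lceil\sqrt{C+1}\rceil\ge2$. We build a multigraph with one sink. Each other vertex $v$ has a \emph{threshold} $\theta_v\le d_v$ and starts with $d_v-\theta_v$ chips. Writing $\Delta=-L$, the vertex $v$ is stable under $u$ if and only if $\Delta u(v)<\theta_v$.

\paragraph{Hubs and Bodies.} There are hubs $h_0,\dots,h_K$, and $h_0$ is the sink. For $i\ge1$, the \emph{body} of $h_i$ has a vertex for each gate of $F_i$ and a \emph{relay} for each arc.
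\begin{itemize}
\item The relay of an arc $f\to f'$ has threshold $1$. It has one edge to $f$, three edges to $f'$ and one edge to $h_i$.
\item A $\max$ gate has threshold $3$ and a $\min$ gate has threshold $6$. Each has six edges to $h_i$, unless it is the output.
\item For a term $x_j+c$, write $-c=\kappa\ell+\iota$ with $0\le\iota<\ell$, so that $|\kappa|\le\ell$. Its vertex has threshold $3(\kappa+1)$ and has $6\ell+6$ edges to $h_i$.
\item Let $\Lambda_i$ be the number of edges to $h_i$ listed so far. The output has $\Lambda_i+6$ edges to $h_i$, and $h_i$ has threshold $\Lambda_i+1$.
\end{itemize}

\paragraph{Wires.} Each term $x_j+c$ of $F_i$ has a \emph{wire} $q_0,q_1,\dots,q_\ell$, where $q_\ell$ is the vertex of the term. Consecutive vertices are joined by three edges. The \emph{tail} $q_0$ has threshold $3\ell+1$ and has $6\ell+6$ edges to $h_j$. For $0<r<\ell$, the threshold of $q_r$ is $6$ if $r=\iota$, and $3$ otherwise.

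\paragraph{Padding.} The \emph{region} of $h_i$ consists of $h_i$, its body and the wires of its terms. Let $\mathrm{vol}_i$ be its total degree in the construction so far. Add to $F_i$ another $w_i=\lceil\mathrm{vol}_i/\ell\rceil$ terms $x_0-C-1$ with no outgoing arcs, and carry out the construction again. These \emph{padding terms} are never true. Each adds $O(\ell)$ to the total degree of the region, which becomes $O(\ell w_i)$.

\medskip
The multigraph has $O(g+t\ell)$ edges and $O(g+t\ell)$ chips.

\subsection{Correctness}

\begin{lemma}[Wires]\label{lem:wire}
Consider a wire whose ends have integer values $u(q_0)=\alpha$ and $u(q_\ell)=\beta$.
\begin{enumerate}
\item If $q_1,\dots,q_{\ell-1}$ are stable under $u$, then
\[
u(q_1)-\alpha\ge\frac{\beta-\alpha}\ell-1\qquad\text{and}\qquad u(q_{\ell-1})-\beta\ge\Bigl\lceil\frac{\alpha-\beta-\iota}\ell\Bigr\rceil.
\]
\item If $|\alpha-\beta|\le\ell^2$, there are integer values between $\alpha$ and $\beta$ for $q_1,\dots,q_{\ell-1}$ that make these vertices stable. They attain the second bound with equality, and consecutive values on the wire differ by at most $\ell$.
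\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_r=u(q_r)-u(q_{r-1})$, and let $[\cdot]$ denote an indicator. The vertex $q_r$ is stable if and only if $\gamma_{r+1}\le\gamma_r+[r=\iota]$. Stability therefore implies $\gamma_\ell-[r\le\iota]\le\gamma_r\le\gamma_1+1$ for all $r$. Summing over $r$ gives $\ell\gamma_\ell-\iota\le\beta-\alpha\le\ell(\gamma_1+1)$, which is part~1.

For part~2, write $\beta-\alpha+\iota=\gamma\ell+\rho$ with $0\le\rho<\ell$, and set $\gamma_r=\gamma+[r\le\rho]-[r\le\iota]$. These increments sum to $\beta-\alpha$ and satisfy the stability condition. Also $\gamma_\ell=\gamma$, which gives the required equality. The increments take at most two values, and these are consecutive integers. So $u$ is monotone along the wire, and $|\gamma_r|\le\lceil|\beta-\alpha|/\ell\rceil\le\ell$.
\end{proof}

Let $x^*$ be the least solution, and let $z$ be the vector of firing numbers.

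\begin{lemma}\label{lem:upper}
There is a stabilizing vector $u$ that equals $x^*_i$ on $h_i$, on the tails attached to $h_i$, and on the gates of $F_i$ that are false at $x^*$.
\end{lemma}

\begin{proof}
Assign the stated values. In the body of $h_i$, call a true gate \emph{raised}, and call a relay raised if at least one of its two gates is true. Raised vertices get the value $x^*_i+1$, and the other relays get $x^*_i$. Fill in the wires by part~2 of Lemma~\ref{lem:wire}. All values are non-negative, and the inner vertices of the wires are stable. We check the remaining vertices.
\begin{itemize}
\item A tail has $\Delta u\le3\ell$.
\item A raised vertex other than a term has $\Delta u\le0$. A relay that is not raised has $\Delta u=0$.
\item A false $\max$ gate has no raised incoming relay, so $\Delta u\le2$. A false $\min$ gate has at most one, so $\Delta u\le3+2$.
\item A true term has $\Delta u\le3\ell-(6\ell+6)<3(\kappa+1)$.
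\item A false term $x_j+c$ has $x^*_j-x^*_i-\iota\le\kappa\ell$. Its wire contributes at most $3\kappa$ and its relays at most $2$, so $\Delta u<3(\kappa+1)$.
\item The output of $F_i$ is false, so $\Delta u(h_i)\le\Lambda_i$.
\end{itemize}
In each case $\Delta u$ is below the threshold.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $z(h_i)=x^*_i$ for all $i$. For each padding term of $F_i$, the vector $z$ equals $0$ at the tail and $x^*_i$ at the term.
\end{lemma}

\begin{proof}
Let $x_i=z(h_i)$. By Lemmas~\ref{lem:lap} and~\ref{lem:upper}, $0\le x\le x^*\le C$. We show in three steps that $x$ is a solution, using only that $z$ is stabilizing.

First, every tail attached to $h_j$ has $z\ge x_j$. Otherwise its value lies in $[0,C)$, and by Lemma~\ref{lem:wire} its wire contributes at least $-3\ell-3$ to $\Delta z$. The hub contributes at least $6\ell+6$, so the tail is not stable.

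Second, $z\ge x_i$ on the body of $h_i$. Otherwise take a vertex $v$ of the body that minimizes $z$, so that $z(v)<x_i$. Edges within the body contribute non-negatively to $\Delta z(v)$. If $v$ is not a term, its edges to $h_i$ contribute at least $\theta_v$. If $v$ is a term, the hub contributes at least $6\ell+6$ and the wire at least $-3\ell-3$. The total is at least $3\ell+3\ge\theta_v$. In both cases $v$ is not stable.

Third, every gate of $F_i$ that is true at $x$ has $z\ge x_i+1$. Suppose that a true term $x_j+c$ has $z=x_i$. Its tail has $z\ge x_j$, and $x_j-x_i-\iota>\kappa\ell$. So its wire contributes at least $3(\kappa+1)$ to $\Delta z$. All other contributions are non-negative by the second step, so the term is not stable, a contradiction. Now proceed in topological order. A relay leaving a true gate would have $\Delta z\ge1$ if its value were $x_i$, so its value is larger. A true $\max$ gate with value $x_i$ would then have $\Delta z\ge3$, and a true $\min$ gate would have $\Delta z\ge6$. So their values are larger too.

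If the output of $F_i$ were true at $x$, the three steps would give $\Delta z(h_i)\ge\Lambda_i+6$. This is impossible, so $x$ is a solution and $x=x^*$. The claim about padding terms follows from Lemma~\ref{lem:upper} and the second step.
\end{proof}

\subsection{The Spectral Gap}

\begin{lemma}\label{lem:poincare}
Let $f$ be a real vector on the multigraph with $f(h_0)=0$, and let $\mathcal E=\sum_{vw}(f(v)-f(w))^2$, summed over edges with multiplicity. Then $\sum_vd_vf(v)^2=O(\ell^2)\,\mathcal E$.
\end{lemma}

\begin{proof}
For $v$ in the region of $h_i$, use $f(v)^2\le2f(h_i)^2+2(f(v)-f(h_i))^2$.

The padding wires give $w_i$ edge-disjoint paths of length $\ell+2$ from $h_0$ to $h_i$. By Cauchy--Schwarz, $w_if(h_i)^2$ is at most $\ell+2$ times their share of $\mathcal E$. The region has total degree $O(\ell w_i)$, and different hubs use different paths. So the first terms contribute $O(\ell^2)\mathcal E$ in total.

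Every vertex of a body has at least a fifth of its edges going to the hub. So its second terms contribute $O(\mathcal E)$ in total. The vertices $q_0,\dots,q_{\ell-1}$ of a wire have total degree $O(\ell)$, and they all lie on one path of length $\ell+1$ that ends at $h_i$. These paths are edge-disjoint for different wires. By Cauchy--Schwarz again, their second terms contribute $O(\ell^2)\mathcal E$.
\end{proof}

\subsection{Overall Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We first make the graph simple. Replace each edge $vw$ by two paths of length two, whose midpoints have thresholds $1$ and $2$. Keep the thresholds of the old vertices. The midpoints are stable under $u$ if and only if their values are at least
\[
\Bigl\lceil\frac{u(v)+u(w)}2\Bigr\rceil\qquad\text{and}\qquad\Bigl\lfloor\frac{u(v)+u(w)}2\Bigr\rfloor,
\]
respectively. These two numbers sum to $u(v)+u(w)$. So stable midpoints contribute at least $u(w)-u(v)$ to $\Delta u(v)$, with equality at their smallest values. Hence stabilizing vectors of the new graph restrict to stabilizing vectors of the multigraph, and those of the multigraph extend to the new graph by the displayed values. By Lemma~\ref{lem:lap}, both $z$ and $\Delta z$ are unchanged at the old vertices.

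Next we remove the sink, as in~\cite{CCM23}. Attach $N+1$ leaves to $h_0$, and place no chips on them or on $h_0$. These vertices never fire, so the game is unchanged.

The inequality of Lemma~\ref{lem:poincare} survives both changes up to a constant factor. Indeed, for a midpoint $e$ of $vw$ we have
\begin{align*}
(f(v)-f(w))^2&\le2(f(v)-f(e))^2+2(f(e)-f(w))^2,\\
f(e)^2&\le2f(v)^2+2(f(e)-f(v))^2,
\end{align*}
and the term of each leaf equals the term of its edge. So $\mu_1=\Omega(\ell^{-2})$ for the walk killed at $h_0$. Interlacing gives $\lambda_2\ge\mu_1=\Omega(1/C)$.

It remains to read off $x^*_i$. The terminal configuration gives $\Delta z$ at every vertex. On a padding wire of $F_i$ we have $z(q_0)=0$ by Lemma~\ref{lem:lower}, so $\Delta z(q_0)=3z(q_1)$. The equations
\[
\Delta z(q_r)=3\bigl(z(q_{r-1})-2z(q_r)+z(q_{r+1})\bigr),\qquad 0<r<\ell,
\]
then determine $z(q_\ell)=x^*_i$ in $O(\ell)$ steps.
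\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:games}]
Part~1 follows from Theorem~\ref{thm:reduction}.

In an energy game, each vertex has an outgoing arc and belongs to one of two players, and arcs have integer weights $w\in[-W,W]$. Solving it means computing the least credit $e(v)\in\mathbb N\cup\{\infty\}$ with which the first player can keep the accumulated weight non-negative forever. By~\cite{BCD11}, the finite values of $e$ are at most $nW$, and $e$ is the least vector with $e(v)\ge F_v(e)$ for all $v$. Here $F_v(e)$ is the minimum of $e(v')-w(v,v')$ over the arcs leaving $v$ if $v$ belongs to the first player, and the maximum otherwise.

These rules form a min-max system with $g,t=O(m)$. Give it the cap $C=2nW+1$, and let $x$ be its least solution. The vector $\min(e,C)$ is a solution, so $x\le e$. Since $x$ has $n$ entries, there is $a\in[nW,2nW]$ such that no entry lies in $(a,a+W]$. Suppose $x(v)\le a$. Then $x(v)\ge F_v(x)$, and every arc with $x(v')-w(v,v')\le x(v)$ has $x(v')\le a$. So replacing the entries above $a$ by $\infty$ gives a vector that satisfies the uncapped inequalities. It follows that $e(v)=x(v)$ if $x(v)\le nW$, and that $e(v)=\infty$ otherwise. Part~1 now gives the bound for energy games.

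In a B\"uchi game, let the first player be the one who wants to visit the target set only finitely often. Give weight $-1$ to arcs that leave a target vertex and weight $0$ to all others. A finite credit bounds the number of visits. Conversely, a positional winning strategy visits the target set at most $n$ times. So the first player wins exactly where $e$ is finite.
\end{proof}

\end{document}
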